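\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Res}{{\rm Res}\,}
\newcommand{\cH}{{\cal H}}

\begin{document}
\hfill Claude. Autonomous unpublished manuscript\\[3mm]
\noindent
{\Large {\bf Polynomial tau-functions for the multi-component KP hierarchy by partial fractions}}
\vskip 9 mm
\begin{abstract}
Kac and van de Leur showed that the polynomial tau-functions of the $s$-component KP hierarchy are, up to a lattice shift, exactly the block Wronskians of sums of shifted elementary Schur polynomials. Their proof rests on the $s$-component boson-fermion correspondence and on the description of the $GL_\infty$-orbit of the vacuum. We give a short proof which starts from the bilinear identity and needs only partial fractions and elementary linear algebra. The same argument yields the polynomial tau-functions of the reductions associated to partitions.\\
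\
\\{\it Keywords:} multi-component KP, tau-functions, Schur polynomials, Miwa variables\\
\
\\
{\it Math. Subject Classification (2020):} 37K10, 35Q53, 14M15, 05E05
\end{abstract}

\section{Introduction}
\label{S1}
The KP hierarchy and its $s$-component version go back to M. Sato \cite{S}. Date, Jimbo, Kashiwara and Miwa \cite{DJKM} encoded the $s$-component hierarchy in one bilinear identity for a family of tau-functions, labeled by the points of a lattice. A systematic account, including the reductions associated to partitions, is given in \cite{KL}.

Kac and van de Leur determined all polynomial solutions of this identity, for $s=1$ in \cite{KL18} and for every $s$ in \cite{KL22}. The answer is a family of block Wronskians. Their proof passes to the semi-infinite wedge space by the $s$-component boson-fermion correspondence. There the Kac-Peterson theorem \cite{KP} identifies the solutions with a $GL_\infty$-orbit. A point of the orbit is written as a wedge product, and its bosonic image is then computed. A second treatment, by Kac, Rozhkovskaya and van de Leur \cite{KRL}, uses vertex operators and generating functions, and relies on the same description of the orbit to show that no solution is missed. For $s=1$, a bi-Hamiltonian derivation of the Wronskian formula was given in \cite{FMPZ}.

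In this paper we prove the main theorem of \cite{KL22} (Theorem \ref{main} below) directly from the bilinear identity. We evaluate a family of polynomials at Miwa points and multiply by a Vandermonde factor. This gives one skew-symmetric function of finitely many points on $s$ disjoint lines. The partial fraction formula shows that a block Wronskian becomes a determinant $\det(f_j(p_i))$, and the same formula shows that the bilinear identity becomes the relation which characterizes such determinants. After a lattice shift the evaluation loses no information, and the theorem follows. The proof occupies Sections \ref{S3} and \ref{S4} and quotes no result from the literature. It needs no Fock space, Clifford algebra, vertex operators, group orbit or Bruhat decomposition. In Section \ref{S5} we deduce the theorem of \cite{KL22} on the reduced hierarchies (Theorem \ref{red}).

Several ingredients are classical. The substitution is due to Miwa \cite{Mi}. For $s=1$, Lemma \ref{LB} is the addition formula of M. and Y. Sato \cite{SS}. The closest earlier argument is that of Shigyo \cite{Sh}, who proved that these formulas, taken for all numbers of points, are equivalent to the 1-component hierarchy, and who also used the device of setting one group of Miwa variables to zero. Multi-component identities with few points appear in \cite{TT}, \cite{Te}. For $s=1$, Lemma \ref{LW} amounts to Jacobi's bialternant formula, which was applied to polynomial tau-functions in \cite{HO}, and Lemma \ref{LI} is a standard fact on symmetric polynomials (see \cite{Mac}, Chapter I). Lemma \ref{LP} is a form of Pl\"ucker's criterion. What we add is the way these are combined: a Vandermonde factor on $s$ lines which absorbs all the signs of the hierarchy, and the use of the lattice shift to reduce the whole classification to one fixed number of points.

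\section{The bilinear formulation of the multicomponent KP}
\label{S2}
For one sequence of variables $t=(t_1,t_2,\ldots)$ put $\xi(t,z)=\sum_{i\ge1}t_iz^i$, and define the elementary Schur polynomials by $e^{\xi(t,z)}=\sum_{k}s_k(t)z^k$, so that $s_k=0$ for $k<0$. Let $[x]=(x,\frac{x^2}2,\frac{x^3}3,\ldots)$. Then $e^{\xi([x],z)}=(1-xz)^{-1}$, and
\begin{equation}
\label{schur}
\frac{\partial s_k}{\partial t_i}=s_{k-i},\quad
s_k(t+c)=\sum_{i=0}^k s_{k-i}(c)s_i(t),\quad
s_k(t-[x])=s_k(t)-xs_{k-1}(t).
\end{equation}

Now let $t=(t^{(1)},\ldots,t^{(s)})$ consist of $s$ such sequences. We write $\partial_a=\partial/\partial t_1^{(a)}$, and $[x]_a$ for $[x]$ placed in the $a$-th component. Let $e_1,\ldots,e_s$ be the standard basis of $\mathbb{Z}^s$. For $\alpha\in\mathbb{Z}^s$ put $|\alpha|=\sum_a\alpha_a$ and $\epsilon_a(\alpha)=(-1)^{\alpha_1+\cdots+\alpha_{a-1}}$, and write $\alpha\ge0$ if all $\alpha_a\ge 0$.

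A {\it family of charge $m$} is a collection $\tau=(\tau^\alpha(t))_{|\alpha|=m}$ of complex polynomials, finitely many of which are non-zero. (In \cite{KL22} it is written as $\sum_\alpha\tau^\alpha(t)q_1^{\alpha_1}\cdots q_s^{\alpha_s}$.) For two such families $\rho,\tau$, and for $|\gamma|=m+1$, $|\beta|=m-1$, put
\begin{equation}
\label{B}
\begin{aligned}
B_{\gamma\beta}(\rho,\tau)(t,y)=\sum_{a=1}^s\epsilon_a(\gamma)\epsilon_a(\beta)\,&\Res z^{\gamma_a-\beta_a-2}\,e^{\xi(t^{(a)}-y^{(a)},z)}\\
&\times\rho^{\gamma-e_a}(t-[z^{-1}]_a)\,\tau^{\beta+e_a}(y+[z^{-1}]_a),
\end{aligned}
\end{equation}
where $\Res$ is the coefficient of $z^{-1}$. A {\it polynomial tau-function of the $s$-component KP hierarchy} is a non-zero family $\tau$ such that
\begin{equation}
\label{KP}
B_{\gamma\beta}(\tau,\tau)=0\quad\mbox{for all }\gamma,\beta.
\end{equation}
A {\it lattice shift} replaces $\tau^\alpha$ by $\tau^{\alpha-\nu}$, for a fixed $\nu\in\mathbb{Z}^s$. It replaces $B_{\gamma\beta}$ by $B_{\gamma-\nu,\beta-\nu}$, and so preserves (\ref{KP}).

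Let $\cH$ be the linear span of all $s_k(t^{(a)})$, taken modulo constants. For $h_1,\ldots,h_m\in\cH$, $m\ge1$, we define the {\it block Wronskian} $W=W(h_1,\ldots,h_m)$, a family of charge $m$. If $\alpha\ge0$, then $W^\alpha$ is the $m\times m$ determinant with $j$-th column
\begin{equation}
\label{W}
\left(\partial_1^{\alpha_1}h_j,\ldots,\partial_1h_j,\ \ \partial_2^{\alpha_2}h_j,\ldots,\partial_2h_j,\ \ \ldots,\ \ \partial_s^{\alpha_s}h_j,\ldots,\partial_sh_j\right)^T.
\end{equation}
Otherwise $W^\alpha=0$.

As observed in \cite{KL22}, the elements of $\cH$ are exactly the functions
\begin{equation}
\label{h}
h(t)=\sum_{a=1}^s b^{(a)}s_{M^{(a)}}(t^{(a)}+c^{(a)}),
\end{equation}
with positive integers $M^{(a)}$, constants $b^{(a)}$ and sequences of constants $c^{(a)}$. Indeed, these lie in $\cH$ by (\ref{schur}). Conversely, if $b_M\ne0$, then (\ref{schur}) gives $\sum_{k=1}^Mb_ks_k(t)=b_Ms_M(t+c)$, where $\xi(c,z)=\log\sum_{k=1}^M(b_k/b_M)z^{M-k}$. For a missing component take $b^{(a)}=0$, $M^{(a)}=1$.

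\section{The multicomponent KP in Miwa variables}
\label{S3}
Let $P=\{1,\ldots,s\}\times\mathbb{C}$ be the disjoint union of $s$ lines. Define a skew-symmetric function on $P\times P$ by
\[
\langle(a,x),(a',x')\rangle=\begin{cases}x-x'&\mbox{if }a=a',\\ 1&\mbox{if }a<a',\\ -1&\mbox{if }a>a'.\end{cases}
\]
A tuple $p$ of points $p_i=(a_i,x_i)$ has {\it type} $\sum_ie_{a_i}$, and we put
\[
[p]=\sum_i[x_i]_{a_i},\qquad \Delta(p)=\prod_{i<k}\langle p_i,p_k\rangle .
\]
To a family $\tau$ of charge $m\ge1$ we attach the function on $P^m$ given by
\[
\widehat\tau(p)=\Delta(p)\,\tau^\alpha([p]),\quad\mbox{where $\alpha$ is the type of $p$}.
\]
It is skew-symmetric, and polynomial in the coordinates $x_i$. To an element $h=\sum_{a}\sum_{k\ge1}b_k^{(a)}s_k(t^{(a)})$ of $\cH$ we attach $\widehat h(a,x)=\sum_{k\ge1}b_k^{(a)}x^{k-1}$. This identifies $\cH$ with the space of functions on $P$ which are polynomial on each line.

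Both computations below rest on one formula. For a polynomial $g$ and distinct $x_1,\ldots,x_N$, $N\ge0$,
\begin{equation}
\label{pf}
\Res\frac{z^{N-2}g(z^{-1})}{\prod_{l}(1-x_lz)}=\sum_{l=1}^N\frac{g(x_l)}{\prod_{k\ne l}(x_l-x_k)},
\end{equation}
where the fraction on the left is expanded at $z=0$. Indeed, with $u=z^{-1}$, the left side is the coefficient of $u^{-1}$ in the expansion of $g(u)/\prod_l(u-x_l)$ at $u=\infty$, and the right side is the same coefficient read off from the partial fraction decomposition.

\begin{lemma}
\label{LW}
If $W=W(h_1,\ldots,h_m)$, then $\widehat W(p)=\det\big(\widehat h_j(p_i)\big)_{1\le i,j\le m}$.
\end{lemma}
{\bf Proof.} By skew-symmetry and continuity we may assume that $a_1\le\cdots\le a_m$ and that the points are distinct. Fix $a$, and call $x_1,\ldots,x_N$ the coordinates of the points on the $a$-th line. At $t=[p]$ we have $\partial_a^is_k(t^{(a)})=\Res z^{i-k-1}\prod_l(1-x_lz)^{-1}$. For $1\le i\le N$ and $k\ge1$ apply (\ref{pf}) to $g(u)=u^{N-i}u^{k-1}$. By linearity,
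\[
(\partial_a^ih_j)([p])=\sum_{l=1}^N\frac{x_l^{N-i}}{\prod_{k\ne l}(x_l-x_k)}\;\widehat h_j(a,x_l).
\]
So the matrix (\ref{W}) at $t=[p]$ is a block diagonal matrix times $(\widehat h_j(p_i))$. The $a$-th block, with rows $i=N,\ldots,1$, is a Vandermonde matrix with rescaled columns. Its determinant is
\[
\prod_{l<k}(x_k-x_l)\Big/\prod_{l\ne k}(x_l-x_k)=\prod_{l<k}(x_l-x_k)^{-1},
\]
and the product of these over $a$ is $\Delta(p)^{-1}$.\hfill$\square$
\medskip

For $\alpha\ge0$ let $R_\alpha$ be the span of the products of the $s_k(t^{(a)})$ having at most $\alpha_a$ factors from the $a$-th component, for each $a$. Otherwise let $R_\alpha=0$. Clearly $W^\alpha\in R_\alpha$. Since $\xi(t,z)=\log\sum_k s_k(t)z^k$, every polynomial lies in $R_\alpha$ once all $\alpha_a$ are large enough.

\begin{lemma}
\label{LI}
If $f\in R_\alpha$ and $f([p])=0$ for all $p$ of type $\alpha$, then $f=0$.
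\end{lemma}
{\bf Proof.} A tensor product of injective maps is injective, so we may assume that $s=1$ and $\alpha=N\ge1$. Give $t_k$ weight $k$. The substitution $t=[x_1]+\cdots+[x_N]$ takes weight $d$ to degree $d$. The weight $d$ part of $R_N$ is spanned by the products $s_{\lambda_1}\cdots s_{\lambda_N}$ with $\lambda_1\ge\cdots\ge\lambda_N\ge0$ and $\sum_j\lambda_j=d$. By Lemma \ref{LW} with $h_j=s_{\lambda_j+N-j+1}$, its image contains the polynomials $\det(x_i^{\lambda_j+N-j})/\Delta$, for the same $\lambda$. These are linearly independent, because their numerators have no monomial in common. Comparing dimensions, the substitution is injective.\hfill$\square$
\medskip

For functions $G,F$ on $P^m$ and tuples $p=(p_0,\ldots,p_m)$, $p'=(p'_1,\ldots,p'_{m-1})$ put
\[
\{G,F\}(p,p')=\sum_{i=0}^m(-1)^i\,G(p\setminus p_i)\,F(p_i,p'),
\]
where $p\setminus p_i$ is $p$ with its entry $p_i$ removed.

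\begin{lemma}
\label{LB}
If $p$ has type $\gamma$ and $p'$ has type $\beta$, then
\[
\Delta(p)\Delta(p')\,B_{\gamma\beta}(\rho,\tau)([p],[p'])=\{\widehat\rho,\widehat\tau\}(p,p').
\]
\end{lemma}
{\bf Proof.} Write $p'_j=(a'_j,x'_j)$. We may assume that the $p_i$ are distinct. At $t=[p]$, $y=[p']$ we have
\[
z^{-\beta_a}e^{\xi(t^{(a)}-y^{(a)},z)}=\prod_{a'_j=a}(z^{-1}-x'_j)\Big/\prod_{a_i=a}(1-x_iz).
\]
So (\ref{pf}) applies with $N=\gamma_a$, and the $a$-th summand of (\ref{B}) equals
\[
\sum_{i:\,a_i=a}\frac{\epsilon_a(\beta)\prod_{a'_j=a}(x_i-x'_j)}{\epsilon_a(\gamma)\prod_{a_k=a,\,k\ne i}(x_i-x_k)}\;\rho^{\gamma-e_a}([p]-[x_i]_a)\,\tau^{\beta+e_a}([p']+[x_i]_a).
\]
Here the numerator is $\prod_j\langle p_i,p'_j\rangle=\Delta(p_i,p')/\Delta(p')$, and the denominator is $\prod_{k\ne i}\langle p_i,p_k\rangle=(-1)^i\Delta(p)/\Delta(p\setminus p_i)$. Now sum over $a$.\hfill$\square$

\begin{lemma}
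\label{LP}
{\rm (a)} If $F(p)=\det(f_j(p_i))$ for some functions $f_1,\ldots,f_m$ on $P$, then $\{F,F\}=0$.\\
{\rm (b)} Let $F$ be skew-symmetric, let $F(w)\ne0$ for some $w\in P^m$, and put
\[
f_j(\,\cdot\,)=F(w_1,\ldots,w_{j-1},\,\cdot\,,w_{j+1},\ldots,w_m)/F(w).
\]
Then every skew-symmetric $G$ with $\{G,F\}=0$ equals $G(w)\det(f_j(p_i))$.
\end{lemma}
{\bf Proof.} For any $f_1,\ldots,f_m$, the function $G=\det(f_j(p_i))$ satisfies
\begin{equation}
\label{lin}
\sum_{i=0}^m(-1)^iG(p\setminus p_i)f_j(p_i)=0,\qquad j=1,\ldots,m,
\end{equation}
since the sum is the expansion of a determinant with two equal columns. This proves (a), because $F(\,\cdot\,,p')$ is then a linear combination of the $f_j$.

In (b), the given $G$ also satisfies (\ref{lin}): take $p'=w\setminus w_j$. Moreover $f_j(w_k)=\delta_{jk}$. Subtracting $G(w)\det(f_j(p_i))$, we are left to show that (\ref{lin}) and $G(w)=0$ imply $G=0$. If not, choose $(p_1,\ldots,p_m)$ with $G(p_1,\ldots,p_m)\ne0$, containing as many of the $w_k$ as possible. Some $w_j$ is missing; put $p_0=w_j$ in (\ref{lin}). The term $i=0$ is non-zero. Every other term vanishes, since either $p_i$ is one of the $w_k$ and then $f_j(p_i)=0$, or it is not and then $G(p\setminus p_i)=0$ by maximality. This is a contradiction.\hfill$\square$

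\section{Polynomial solutions of the multicomponent KP}
\label{S4}
\begin{theorem}{\rm (Kac and van de Leur \cite{KL22})}
\label{main}
Up to a lattice shift, every polynomial tau-function of the $s$-component KP hierarchy is a block Wronskian $W(h_1,\ldots,h_m)$, where $m\ge1$ and
\begin{equation}
\label{hj}
h_j(t)=\sum_{a=1}^s b_j^{(a)}s_{M_j^{(a)}}(t^{(a)}+c_j^{(a)}).
\end{equation}
Conversely, $W(h_1,\ldots,h_m)$ satisfies {\rm (\ref{KP})} for arbitrary positive integers $M_j^{(a)}$ and arbitrary constants $b_j^{(a)}$, $c_j^{(a)}=(c_{1j}^{(a)},c_{2j}^{(a)},\ldots)$.
\end{theorem}
{\bf Proof.} By (\ref{h}), condition (\ref{hj}) just says that $h_j\in\cH$.

Let $\tau$ be a polynomial tau-function. After a lattice shift its charge $m$ is positive and $\tau^\alpha\in R_\alpha$ for all $\alpha$. Then $\widehat\tau\ne0$ by Lemma \ref{LI}, and $\{\widehat\tau,\widehat\tau\}=0$ by Lemma \ref{LB}. By Lemma \ref{LP}(b), after rescaling $f_1$, we have $\widehat\tau=\det(f_j(p_i))$ with $f_j$ polynomial on each line. Write $f_j=\widehat h_j$ and $W=W(h_1,\ldots,h_m)$. Then $\widehat\tau=\widehat W$ by Lemma \ref{LW}, and hence $\tau=W$ by Lemma \ref{LI}.

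Conversely, let $W$ be a block Wronskian. For fixed $y$, the family $W(t+y)$ is again a block Wronskian. So it suffices to show that $f(t)=B_{\gamma\beta}(W,W)(t,0)$ vanishes. By the last formula of (\ref{schur}),
\begin{equation}
\label{poly}
z^{\gamma_a-1}W^{\gamma-e_a}(t-[z^{-1}]_a)\in R_{\gamma-e_a}[z].
\end{equation}
The exponential in (\ref{B}) contributes one more factor $s_k(t^{(a)})$, so $f\in R_\gamma$. In particular we may assume that $\gamma\ge0$.

If $\beta\ge0$, then Lemmas \ref{LW}, \ref{LP}(a) and \ref{LB} give $B_{\gamma\beta}(W,W)([p],[p'])=0$, identically in the coordinates of $p$ and $p'$. Setting those of $p'$ to zero, we get $f=0$ by Lemma \ref{LI}. If $\beta\not\ge0$, then $W^{\beta+e_a}\ne0$ forces $\beta_a=-1$. In that case $W^{\beta+e_a}$ does not depend on $t^{(a)}$, so by (\ref{poly}) the $a$-th integrand in (\ref{B}) has no negative powers of $z$. Thus again $f=0$.\hfill$\square$
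\medskip

By Lemma \ref{LW}, $W(h_1,\ldots,h_m)\ne0$ exactly when the $h_j$ are linearly independent in $\cH$. Up to a constant factor, $W$ then depends only on their span $H$.

\begin{corollary}{\rm (\cite{KL18}, \cite{KL22})}
\label{one}
For $s=1$ the polynomial tau-functions are the non-zero multiples of
\begin{equation}
\label{JT}
\det\left(s_{\lambda_j+i-j}(t+c_j)\right)_{1\le i,j\le m},
\end{equation}
where $\lambda_1\ge\cdots\ge\lambda_m\ge0$ and the $c_j$ are arbitrary.
\end{corollary}
{\bf Proof.} By Gauss elimination $H$ has a basis $h_j=s_{M_j}(t+c_j)$ with $M_1>\cdots>M_m\ge1$, and any such functions are independent. Put $\lambda_j=M_j-m+j-1$. Then $\partial_1^{m-i+1}h_j=s_{\lambda_j+i-j}(t+c_j)$.\hfill$\square$
\medskip

If $\lambda_m=0$, the last column of (\ref{JT}) is $(0,\ldots,0,1)^T$, so zero parts of $\lambda$ may be dropped.

\section{The $(n_1,\ldots,n_s)$-KdV reduction}
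\label{S5}
Fix $n_1\ge\cdots\ge n_s\ge1$ and let $n=n_1+\cdots+n_s$. Let $B^{\ell}_{\gamma\beta}$ be the expression (\ref{B}) with an extra factor $z^{\ell n_a}$ in the $a$-th integrand. The $(n_1,\ldots,n_s)$-KdV hierarchy is the system $B^\ell_{\gamma\beta}(\tau,\tau)=0$ for all $\ell\ge0$ and all $\gamma,\beta$. It is also invariant under lattice shifts. Put
\[
D_\ell=\sum_{a=1}^s\frac{\partial}{\partial t^{(a)}_{\ell n_a}},\qquad D=D_1 .
\]
By (\ref{schur}), $D$ acts on $\cH$ by $s_k(t^{(a)})\mapsto s_{k-n_a}(t^{(a)})$. This action is locally nilpotent, and $D_\ell=D^\ell$ on $\cH$.

\begin{theorem}{\rm (\cite{KL22})}
\label{red}
Up to a lattice shift, the polynomial tau-functions of the $(n_1,\ldots,n_s)$-KdV hierarchy are the non-zero families
\begin{equation}
\label{chain}
W(h_1,Dh_1,\ldots,D^{k_1}h_1,\ \ldots,\ h_r,Dh_r,\ldots,D^{k_r}h_r),
\end{equation}
where the $h_j$ are arbitrary functions {\rm (\ref{hj})} and $k_j=\max_a\lceil M_j^{(a)}/n_a\rceil-1$.
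\end{theorem}
{\bf Proof.} By Theorem \ref{main} we need only consider $W=W(g_1,\ldots,g_m)$, where $g_1,\ldots,g_m$ is a basis of a subspace $H\subset\cH$. We claim that $W$ solves the reduced hierarchy if and only if $DH\subset H$. Applying $D_\ell$, in the variables $t$, to (\ref{KP}), and then to the determinant (\ref{W}), we get
\[
B^\ell_{\gamma\beta}(W,W)=-B_{\gamma\beta}(D_\ell W,W),\qquad D_\ell W=\sum_{j=1}^mW(g_1,\ldots,D^\ell g_j,\ldots,g_m).
\]
If $DH\subset H$, then $D_\ell W={\rm tr}(D^\ell|_H)\,W=0$ for $\ell\ge1$, so $W$ is a solution. Conversely, if $B_{\gamma\beta}(DW,W)=0$ for all $\gamma,\beta$, then $\widehat{DW}$ is a multiple of $\widehat W$, by Lemmas \ref{LB} and \ref{LP}(b). By Lemma \ref{LW} this means that $\sum_jg_1\wedge\cdots\wedge Dg_j\wedge\cdots\wedge g_m$ is a multiple of $g_1\wedge\cdots\wedge g_m$ in $\Lambda^m\cH$. Wedging with $g_j$ gives $Dg_j\wedge g_1\wedge\cdots\wedge g_m=0$, that is, $Dg_j\in H$. The claim is proved.

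Now $D^{k_j+1}h_j=0$ in $\cH$, so the arguments in (\ref{chain}) span a $D$-invariant subspace. Conversely, a $D$-invariant $H$ has a Jordan basis, and such a basis is of the form displayed in (\ref{chain}). Here the $k_j$ are as stated if we take $M_j^{(a)}=1$ whenever $b_j^{(a)}=0$. The constant factor coming from the change of basis is absorbed by rescaling $h_1$.\hfill$\square$

\begin{remark}
\rm For $n\ge2$ one can take $r<n$, as in \cite{KL22}. Choose the lattice shift so that the size $m\ge1$ of the block Wronskian is minimal. We have $r=\dim(H\cap\ker D)$, and $\ker D$ has the basis $s_k(t^{(a)})$, $1\le k\le n_a$, of $n$ elements. Suppose that $r=n$. Complete this basis by $g_1,\ldots,g_{m-n}$ to a basis of $H$, and put $\nu=(n_1,\ldots,n_s)$. The $n_a$ columns belonging to the $s_k(t^{(a)})$ vanish outside the last $n_a$ rows of the $a$-th block. Hence $W^{\alpha+\nu}=0$ unless $\alpha\ge0$. If $m=n$, then $W$ is a single constant, which is a shift of a block Wronskian of size $1$. If $m>n$, Laplace expansion along these $n$ columns gives, up to a factor independent of $\alpha$,
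\[
W^{\alpha+\nu}=\prod_a\eta_a^{\alpha_a}\cdot W^\alpha(Dg_1,\ldots,Dg_{m-n}),\qquad\eta_a=(-1)^{n_a+\cdots+n_s}.
\]
The signs are absorbed by multiplying the $t^{(a)}$-part of each $Dg_j$ by $\eta_a$. Both cases contradict the minimality of $m$.
\end{remark}

\begin{remark}
\rm Let $s=1$, and use the notation of Corollary \ref{one}. If $DH\subset H$, then the set of the $M_j$ and all non-positive integers is stable under subtraction of $n$. This says that $\lambda$ is $n$-periodic in the sense of \cite{KL18}, \cite{KL22}. In each residue class modulo $n$ that occurs, take the basis element $s_M(t+c)$ with the largest $M$. These elements and their non-zero images $s_{M-n}(t+c),s_{M-2n}(t+c),\ldots$ again form a basis of $H$. Conversely, any space with such a basis is $D$-invariant. So the polynomial tau-functions of the $n$-KdV hierarchy are the non-zero multiples of (\ref{JT}) in which $\lambda$ is $n$-periodic and $c_j$ depends only on $\lambda_j-j$ modulo $n$.
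\end{remark}

\end{document}
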